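# A SHORT PROOF THAT THE SPACING TEST FOR LEAST-ANGLE REGRESSION IS UNBIASED

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In the Gaussian linear model, the spacing test detects a signal by comparing the first two knots of the least-angle regression (LARS) algorithm. Azaïs, De Castro and Mourareau proved that this test is unbiased for every design. We give a short, self-contained proof of their theorem.

The key observation is that the mean of the correlation selected by LARS is the derivative of the first knot with respect to the signal strength. The chain rule then replaces the multivariate integration in the original argument, and singular designs need no approximation. The same proof shows that, under the alternative, the ratio of the power to the level is strictly decreasing in the level.

## 1. INTRODUCTION

Sparse regression methods such as the lasso [Tib96] and LARS [EHJT04] choose their predictors from the data, so classical tests do not apply to what they select. Post-Selection Inference accounts for this choice and produces statistics with an exactly known null distribution. Their power is harder to study, because correlated predictors can lead the algorithm to select a variable with the wrong sign. This note concerns the most basic of these statistics.

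1.1. **Hypothesis testing using LARS.** We observe $Y=X\beta^\star+\xi$ with $\xi\sim\mathcal N_n(0,\Sigma)$, where the design $X\in\mathbb R^{n\times p}$ and the matrix $\Sigma$ are known. The vector of correlations is
$$U:=X^\top Y\sim\mathcal N_p(\mu^\star,R),\qquad \mu^\star:=X^\top X\beta^\star,\qquad R:=X^\top\Sigma X.$$
Deciding whether $\beta^\star\in\ker(X)$ amounts to testing
$$\mathbb H_0:\ \mu^\star=0\qquad\text{against}\qquad\mathbb H_1:\ \mu^\star\neq0.$$
The matrix $R$ may be singular, and it always is when $p>n$.

1.2. **The Spacing test for LARS.** The columns of $X$ are normalized so that
$$R_{ii}=1\quad\text{for all } i\in[\![1,p]\!].\tag{H}$$
Let $(\hat\imath,\hat\varepsilon)\in[\![1,p]\!]\times\{\pm1\}$ maximize $\varepsilon U_i$. The first two knots are
$$\lambda_1:=\hat\varepsilon U_{\hat\imath}=\|U\|_\infty,\qquad \lambda_2:=\max_{(j,\varepsilon)}\ \frac{\varepsilon\,(U_j-R_{j\hat\imath}U_{\hat\imath})}{1-\varepsilon\hat\varepsilon R_{j\hat\imath}},$$
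where the maximum is over the pairs with a non-zero denominator. One usually leaves out the pair $(\hat\imath,-\hat\varepsilon)$. This makes no difference, since its term is zero and the two terms of any other index $j$ have opposite signs.

Write $\varphi$ for the standard normal density and $\bar\Phi(z):=\int_z^\infty\varphi$. The *Spacing test for LARS* at level $\alpha$ rejects $\mathbb H_0$ when $S\le\alpha$, where
$$S:=\frac{\bar\Phi(\lambda_1)}{\bar\Phi(\lambda_2)}.\tag{Pivot}$$

1.3. **Power of the Spacing test for LARS.** Our purpose is to prove the main result of [ADCM18].

**Theorem 1** (Azaïs, De Castro and Mourareau). *Let $\alpha\in(0,1)$ and let $R$ be any variance-covariance matrix satisfying* (H). *For every $\mu^\star\in\mathbb R^p$,*
$$\mathbb P_{\mu^\star}\{S\le\alpha\}\ge\alpha,$$
*with equality if $\mu^\star=0$. Hence the Spacing test for LARS is unbiased.*

The proof is about one random variable, the *selected mean* $M:=\hat\varepsilon\mu^\star_{\hat\imath}$. The power is $\alpha\,\mathbb E\,e^{Mh_\alpha(\lambda_1)}$ for some function $h_\alpha\ge0$, so the only obstacle is that $M$ can be negative. However, $M$ is the speed at which $\lambda_1$ moves when the signal is amplified, and amplifying the signal makes $\lambda_1$ stochastically larger. This forces $\mathbb E[M\mid\lambda_1]\ge0$, and Jensen's inequality concludes.

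A few more lines give a refinement.

**Theorem 2.** *Under* (H) *and $\mathbb H_1$, the function $\alpha\mapsto\alpha^{-1}\mathbb P_{\mu^\star}\{S\le\alpha\}$ is strictly decreasing on $(0,1]$. In particular, the power is strictly greater than $\alpha$ for every $\alpha\in(0,1)$.*

1.4. **Previous works.** The statistic $S$ and its null distribution come from [TLT16, TTLT16]. The description of the selection event in Section 2.1 goes back to the covariance test [LTTT14]. Later papers treat further knots, with power comparisons for orthogonal designs [ADC22], Gaussian fields on manifolds [ADDC24], and the power against a spiked tensor [ADDC26]. The only earlier proof of Theorem 1 known to us is that of [ADCM18], which we cite with the numbering of its arXiv version.

We keep two ideas from that proof. One is the formula for the power, their Proposition 4. The other is to combine the convexity of the exponential with Anderson's inequality [And55] for cubes. For invertible $R$, the bound $\mathbb E[M\mid\lambda_1]\ge0$ is a probabilistic form of their inequality (7).

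The simplification lies in how the formula and this bound are reached. The original argument:

- computes the joint density of the two knots, referring to Ylvisaker's theorem for existence (Lemma 1);
- reduces to non-negative means (Lemma 2);
- approximates $R$ by invertible matrices (Step 1);
- slices $2p$ cones into faces of cubes (Step 2);
- identifies a signed sum of integrals over these faces with the derivative of a Gaussian measure (Step 4).

None of these steps is needed here. The formula follows from a substitution in one real variable, and the bound follows from differentiating a maximum of affine functions. That differentiation is the finite case of the envelope theorem [Dan66]. We also prove the case of Anderson's inequality that we use, by the classical level-set argument for Prékopa's theorem [Pré73, BL76], for which we claim no novelty.

Theorem 2 appears to be new. It complements Theorem 5 of [ADCM18], which states that the same ratio tends to infinity as $\alpha\to0$.

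1.5. **Organization of the paper.** Sections 2.1 to 2.3 prove Theorem 1, and Section 2.4 proves Theorem 2. The Appendix contains Anderson's inequality.

## 2. POWER OF THE SPACING TEST FOR LARS

2.1. **Model and notation.** We fix $\mu^\star$ and drop it from $\mathbb P$ and $\mathbb E$. For a signed index $a=(i,\varepsilon)$, set
$$Z_a:=\varepsilon U_i,\qquad m_a:=\varepsilon\mu^\star_i,\qquad \rho_{ab}:=\operatorname{Cov}(Z_a,Z_b),$$
so that $Z_a\sim\mathcal N(m_a,1)$. We assume that $\rho_{ab}<1$ for $a\ne b$, that is, $|R_{ij}|<1$ for $i\neq j$. Perfectly correlated predictors are covered by the remark at the end of Section 2.3.

Almost surely the $Z_a$ are distinct, and the largest has index $\hat a=(\hat\imath,\hat\varepsilon)$. Define
$$L_a:=\max_{b\ne a}\frac{Z_b-\rho_{ab}Z_a}{1-\rho_{ab}}=Z_a+\max_{b\ne a}\frac{Z_b-Z_a}{1-\rho_{ab}},$$
so that $\lambda_1=Z_{\hat a}$, $\lambda_2=L_{\hat a}$ and $M=m_{\hat a}$. In the first expression, the numerators are jointly Gaussian with $Z_a$ and uncorrelated with it. In the second, the maximum is negative exactly when $Z_a$ exceeds every other $Z_b$. Hence
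$$L_a\text{ is independent of }Z_a,\qquad\text{and}\qquad\{\hat a=a\}=\{Z_a>L_a\}\ \text{ a.s.}\tag{1}$$

2.2. **One-dimensional calculus of the power.** For $\alpha\in(0,1]$, set
$$q_\alpha(z):=\bar\Phi^{-1}\big(\alpha\bar\Phi(z)\big),\qquad h_\alpha(z):=q_\alpha(z)-z\ \ge0.$$

**Proposition 3.** *For every $\alpha\in(0,1]$,*
$$\mathbb P\{S\le\alpha\}=\alpha\,\mathbb E\,e^{Mh_\alpha(\lambda_1)}.\tag{2}$$

*Proof.* Differentiating $\bar\Phi(q_\alpha)=\alpha\bar\Phi$ gives $\varphi(q_\alpha)\,q_\alpha'=\alpha\varphi$. Since $\varphi(x-m)=\varphi(x)e^{mx-m^2/2}$, the substitution $x=q_\alpha(z)$ yields, for all real $\ell$ and $m$,
$$\int_{q_\alpha(\ell)}^\infty\varphi(x-m)\,dx=\alpha\int_\ell^\infty e^{mh_\alpha(z)}\varphi(z-m)\,dz.$$
By (1) and $q_\alpha(L_a)\ge L_a$, the event $\{S\le\alpha,\ \hat a=a\}$ is almost surely $\{Z_a\ge q_\alpha(L_a)\}$. Condition on $L_a$ and take $\ell=L_a$, $m=m_a$ to get
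$$\mathbb P\{S\le\alpha,\ \hat a=a\}=\alpha\,\mathbb E\big[e^{m_ah_\alpha(Z_a)}\mathbf 1_{\{Z_a>L_a\}}\big]=\alpha\,\mathbb E\big[e^{Mh_\alpha(\lambda_1)}\mathbf 1_{\{\hat a=a\}}\big].$$
Summing over $a$ gives (2). □

Under $\mathbb H_0$ we have $M=0$, so (2) shows that the level is exactly $\alpha$.

2.3. **Distribution under the alternative.** We now prove the inequality in Theorem 1.

**Step 1:** Let $\zeta:=U-\mu^\star$. Keeping this noise fixed and multiplying the signal by $t\ge0$ turns the first knot into
$$\Lambda(t):=\|\zeta+t\mu^\star\|_\infty=\max_a\big\{Z_a+(t-1)m_a\big\}.$$
This function is Lipschitz with constant $\|\mu^\star\|_\infty$. Almost surely the maximum is attained only by $\hat a$ at $t=1$, and hence also for $t$ near $1$. Thus
$$\Lambda(1)=\lambda_1\qquad\text{and}\qquad\Lambda'(1)=M.$$

Let $\psi\ge0$ be bounded and continuous, and consider
$$\Psi(t):=\mathbb E\int_0^{\Lambda(t)}\psi(\ell)\,d\ell=\int_0^\infty\psi(\ell)\,\mathbb P\{\Lambda(t)>\ell\}\,d\ell.$$
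The second expression is non-decreasing in $t$, by Lemma 1 in the Appendix. The first can be differentiated at $t=1$ under the expectation, because the difference quotients are bounded by $\|\psi\|_\infty\|\mu^\star\|_\infty$. The chain rule gives
$$0\le\Psi'(1)=\mathbb E\big[M\psi(\lambda_1)\big].$$
This holds for every such $\psi$, so
$$\mathbb E[M\mid\lambda_1]\ge0\quad\text{a.s.}\tag{3}$$

**Step 2:** By (2), Jensen's inequality conditionally on $\lambda_1$, and (3),
$$\mathbb P\{S\le\alpha\}=\alpha\,\mathbb E\,e^{Mh_\alpha(\lambda_1)}\ \ge\ \alpha\,\mathbb E\,e^{\mathbb E[M\mid\lambda_1]\,h_\alpha(\lambda_1)}\ \ge\ \alpha.$$
This proves Theorem 1. □

*Remark.* Suppose that $R_{ij}=\pm1$ for some $i\ne j$. Variables $Z_a$ with mutual correlation one differ almost surely by constants. In each such class, keep a single variable with the largest mean. This changes neither $\lambda_2$ nor $\Lambda(t)$ for $t\ge0$, because each discarded term in these maxima is at most the term of the variable kept. The remaining indices satisfy $\rho_{ab}<1$ for $a\neq b$, and all of Section 2 applies to them unchanged.

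2.4. **Comparison of two levels.** We turn to Theorem 2. Let $0<\alpha<\alpha'\le1$, so that $h_\alpha>h_{\alpha'}\ge0$. For $x>y\ge0$ and real $m$,
$$e^{mx}-e^{my}=\int_y^x me^{mu}\,du\ \ge\ m(x-y),$$
with strict inequality if $m\ne0$. Together with (3), this gives
$$\mathbb E\big[e^{Mh_\alpha(\lambda_1)}-e^{Mh_{\alpha'}(\lambda_1)}\,\big|\,\lambda_1\big]\ \ge\ \big(h_\alpha(\lambda_1)-h_{\alpha'}(\lambda_1)\big)\,\mathbb E[M\mid\lambda_1]\ \ge\ 0.$$
Under $\mathbb H_1$, some index $a$ has $m_a=\|\mu^\star\|_\infty>0$, and (1) gives $\mathbb P\{\hat a=a\}=\mathbb E\,\bar\Phi(L_a-m_a)>0$. So the first inequality is strict with positive probability. Taking expectations and using (2), we obtain
$$\frac{\mathbb P\{S\le\alpha\}}{\alpha}>\frac{\mathbb P\{S\le\alpha'\}}{\alpha'}.$$
For $\alpha'=1$ the right-hand side equals $1$, which gives the last assertion. □

## APPENDIX

**Lemma 1** (Anderson's inequality for cubes [And55]). *Let $\zeta\sim\mathcal N_p(0,R)$ with $R$ possibly singular, let $\mu\in\mathbb R^p$ and let $\ell\ge0$. Then $G(t):=\mathbb P\{\|\zeta+t\mu\|_\infty\le\ell\}$ is non-increasing on $[0,\infty)$.*

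*Proof.* We first show that if $f:\mathbb R^k\times\mathbb R\to[0,1]$ is Borel and log-concave, then so is $F(y):=\int f(y,x)\varphi(x)\,dx$. Fix $y_0,y_1\in\mathbb R^k$ with $F(y_0)F(y_1)>0$, fix $s\in(0,1)$, and put $y_s:=(1-s)y_0+sy_1$. Let $c_r:=\sup_x f(y_r,x)\varphi(x)$ for $r=0,1$, and let $c_s:=c_0^{1-s}c_1^s$. For $r\in\{0,s,1\}$ and $u>0$, the set
$$I_r(u):=\{x\in\mathbb R:\ f(y_r,x)\varphi(x)>uc_r\}$$
is a bounded interval, and its length satisfies $\int_0^\infty|I_r(u)|\,du=F(y_r)/c_r$.

For $u\ge1$, both $I_0(u)$ and $I_1(u)$ are empty. For $u<1$ neither is empty, and log-concavity gives $I_s(u)\supseteq(1-s)I_0(u)+sI_1(u)$. In both cases $|I_s(u)|\ge(1-s)|I_0(u)|+s|I_1(u)|$. Integrating in $u$ and comparing arithmetic and geometric means, we get
$$\frac{F(y_s)}{c_s}\ \ge\ (1-s)\frac{F(y_0)}{c_0}+s\,\frac{F(y_1)}{c_1}\ \ge\ \frac{F(y_0)^{1-s}F(y_1)^s}{c_s}.$$
So $F$ is log-concave. It takes values in $[0,1]$, and it is Borel by Fubini's theorem.

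Apply this $p$ times, starting from the indicator of the closed convex set $\{(t,x)\in\mathbb R\times\mathbb R^p:\|R^{1/2}x+t\mu\|_\infty\le\ell\}$. It follows that $G$ is log-concave on $\mathbb R$. It is also even, since $\zeta$ and $-\zeta$ have the same law. If $0\le t<t'$, then $t$ is a convex combination of $-t'$ and $t'$, and therefore $G(t)\ge G(t')$. □

## REFERENCES

[ADC22] J.-M. Azaïs and Y. De Castro, *Multiple testing and variable selection along the path of the least angle regression*, Information and Inference **11** (2022); arXiv:1906.12072.

[ADCM18] J.-M. Azaïs, Y. De Castro, and S. Mourareau, *Power of the spacing test for least-angle regression*, Bernoulli **24** (2018), no. 1, 465–492; arXiv:1503.05093.

[ADDC24] J.-M. Azaïs, F. Dalmao, and Y. De Castro, *Second maximum of a Gaussian random field and exact (t-)spacing test*, arXiv:2406.18397 (2024).

[ADDC26] J.-M. Azaïs, F. Dalmao, and Y. De Castro, *The t-spacing test for a spiked tensor*, arXiv:2611.37188 (2026).

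[And55] T. W. Anderson, *The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities*, Proc. Amer. Math. Soc. **6** (1955), no. 2, 170–176.

[BL76] H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. **22** (1976), no. 4, 366–389.

[Dan66] J. M. Danskin, *The theory of max-min, with applications*, SIAM J. Appl. Math. **14** (1966), no. 4, 641–664.

[EHJT04] B. Efron, T. Hastie, I. Johnstone, and R. Tibshirani, *Least angle regression*, Ann. Statist. **32** (2004), no. 2, 407–499.

[LTTT14] R. Lockhart, J. Taylor, R. J. Tibshirani, and R. Tibshirani, *A significance test for the lasso*, Ann. Statist. **42** (2014), no. 2, 413–468.

[Pré73] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) **34** (1973), 335–343.

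[Tib96] R. Tibshirani, *Regression shrinkage and selection via the lasso*, J. Roy. Statist. Soc. Ser. B **58** (1996), no. 1, 267–288.

[TLT16] J. Taylor, J. Loftus, and R. J. Tibshirani, *Inference in adaptive regression via the Kac–Rice formula*, Ann. Statist. **44** (2016), no. 2, 743–770; arXiv:1308.3020.

[TTLT16] R. J. Tibshirani, J. Taylor, R. Lockhart, and R. Tibshirani, *Exact post-selection inference for sequential regression procedures*, J. Amer. Statist. Assoc. **111** (2016), no. 514, 600–620.
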